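# Failure of “More Is Better” in Random Feature Regression under Optimal Regularization

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper asks whether the risk of random feature regression decreases with the number of features when the ridge penalty is tuned optimally. We show that the answer is negative for both ReLU and Fourier features, and that the failure can affect the rate of convergence. With $n$ uniform inputs and a linear target, $O(\log n)$ ReLU features attain excess risk $O(\log n/n)$. Every model with at least $n$ features, including the kernel limit, is polynomially slower even under oracle tuning. Fourier features exhibit a polynomial gap for Matérn kernels and an unbounded gap for the Gaussian kernel. At any fixed sample size $n\ge5$, there are noiseless Gaussian problems on which one ReLU width predicts almost perfectly and all sufficiently large widths are almost useless. In contrast, when the features are Gaussian processes, monotonicity holds on every data set up to a factor that tends to one as the residual degrees of freedom grow.

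## 1 Introduction

Predictive models are routinely fitted with more parameters than observations. Without regularization their risk need not decrease with model size, as the double descent curve shows (Belkin et al., 2019). A widely held view attributes this irregularity to poor tuning: with the right ridge penalty, a larger model should be at least as good as a smaller one. Nakkiran et al. (2021) prove this for random projections of isotropic Gaussian data, observe it for random ReLU features, and ask how generally it holds. Kelly et al. (2024) establish an asymptotic version for return prediction. Simon et al. (2024) state the principle for arbitrary tasks, under the name “more is better,” and prove it for a risk estimate derived from a Gaussian universality ansatz.

Whether the principle holds for the actual risk has remained open. We take up two questions. Is it true for the random features used in practice? If not, which part of the Gaussian ansatz is responsible?

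Our answer rests on the difference between discarding a direction and shrinking it. A wide model contains many weak directions, and a penalty strong enough to suppress them also biases the leading ones. A narrow model lacks the weak directions altogether, so it needs almost no penalty. This helps if a few random features can represent the target very accurately. ReLU and Fourier features can do so for simple targets.

We establish four results. Let $k$ denote the number of features. The first is a *gap in rates for ReLU features* (Theorem 1): logarithmic width attains a nearly parametric rate for linear targets, while every width $k\ge n$ is polynomially slower. In one dimension the two bounds are $\log n/n$ and $n^{-8/9}$. The second is a *failure at fixed sample size* (Theorem 2): increasing the width can move the tuned risk from nearly zero to nearly that of the zero predictor, with no label noise. The third gives *gaps in rates for Fourier features* (Theorem 3). Each comparison favors the wide model, whose penalty is chosen by an oracle, while the narrow model uses a deterministic penalty.

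The fourth result is *approximate monotonicity for Gaussian features* (Theorem 4). It is nonasymptotic and makes no distributional assumption on the training data or the test inputs. Thus it is the Gaussian law of the features that drives the principle. Two feature maps with the same kernel can respond to width in very different ways.

Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_P$ is the $L^2(P)$ norm, and $\|\cdot\|$ is a Hilbert space or operator norm. A prime on a vector or matrix denotes transposition, and $t_+=\max(t,0)$. The positive constants $c,C$ may change between lines. Unless stated otherwise, they depend on the problem but not on $n$ or $k$.

## 2 Model and the cost of width

### 2.1 Random feature regression

We observe
$$
y_i=f(x_i)+\epsilon_i,\qquad i=1,\dots,n,
$$
where the $x_i\in\mathbb R^d$ are i.i.d. with law $P$, and the $\epsilon_i$ are i.i.d. $N(0,\sigma^2)$ and independent of the inputs. Write $X$ for the inputs and $Y$ for the response vector.

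The features $\varphi_1,\varphi_2,\dots$ are i.i.d. random functions, independent of the data (Rahimi and Recht, 2007). They define the kernels
$$
K_k(x,z)=\frac1k\sum_{j=1}^k\varphi_j(x)\varphi_j(z),\qquad K_\infty(x,z)=\mathbb E\,\varphi_1(x)\varphi_1(z).
$$
At width $k\le\infty$ and penalty $\lambda>0$, the predictor and its loss are
$$
\widehat f_{k,\lambda}(x)=K_k(x,X)\big(K_k(X,X)+\lambda I\big)^{-1}Y,\qquad L_k(\lambda)=\|\widehat f_{k,\lambda}-f\|_P^2 .
$$
We use two notions of optimally tuned excess risk:
$$
R_k=\inf_{\lambda>0}\mathbb E L_k(\lambda),\qquad
R_k^{o}=\mathbb E\inf_{\lambda>0}\mathbb E\big[L_k(\lambda)\mid X,\varphi_1,\varphi_2,\dots\big].
$$
In the second, the penalty may depend on the realized inputs and features, as well as on $P$, $f$ and $\sigma$. Hence $R_k^o\le R_k$. Both infima cover the ridgeless limit.

The principle in question is that $R_l\le R_k$ whenever $l>k$. Our counterexamples satisfy $R_k<R_l^o$, so they refute it under either notion of tuning.

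### 2.2 Risk under overparameterization

Let $T$ be the integral operator of $K_\infty$ on $L^2(P)$. Let $m(t)$ be the number of its eigenvalues that are at least $t$.

**Assumption 1.**

(i) The envelope $M_j=\sup_{x\in\operatorname{supp}P}|\varphi_j(x)|$ satisfies $\mathbb EM_j^4<\infty$.

(ii) The target $f$ is bounded on $\operatorname{supp}P$, $\|f\|_P>0$, and $\sigma>0$.

Condition (i) holds for Fourier features, and for ReLU features with Gaussian weights and bounded inputs. Condition (ii) places no limit on how smooth the target may be.

**Proposition 1 (Wide models).** *Under Assumption 1 there are constants $c,C$ such that, for all $n\le k\le\infty$ and all $t\in[C/\sqrt n,1]$,*
$$
R_k^o\ \ge\ c\min\Big\{t^2,\ \frac{m(3t)}n\Big\}.
$$

A penalty above $nt$ incurs squared bias of order at least $t^2$. A smaller penalty fits the noise along at least $m(3t)$ directions. If $m(t)\ge ct^{-1/\alpha}$ for small $t$, the choice $t=n^{-\alpha/(2\alpha+1)}$ gives, for large $n$,
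$$
\inf_{n\le k\le\infty}R_k^o\ \ge\ c\,n^{-2\alpha/(2\alpha+1)}.\tag{2.1}
$$
At $k=\infty$ this is the known saturation effect of kernel ridge regression (Bauer et al., 2007; Li et al., 2023). Proposition 1 extends it to every overparameterized width. We next show that narrow models escape it.

## 3 Width as regularization

### 3.1 ReLU features

Let $\varphi_j(x)=(b_j+w_j'x)_+$, where $(b_j,w_j')'\sim N(0,I_{d+1})$.

**Theorem 1.** *Let $P$ be uniform on $[-1,1]^d$, let $f$ be a nonzero affine function, and let $\sigma>0$. There are constants $A,C,c$ such that, for all large $n$:*

*(i) $\mathbb EL_k(1)\le Ck/n$ whenever $A\log n\le k\le n$;*

*(ii) $R_k^o\ge c\,n^{-(2d+6)/(3d+6)}$ whenever $n\le k\le\infty$.*

Every overparameterized model is therefore worse than the model of width $\lceil A\log n\rceil$ by a factor of at least $c\,n^{d/(3d+6)}/\log n$. The problem is held fixed as $n$ grows, and the narrow model needs no tuning of its penalty.

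The reason is that a fixed fraction of the features are affine on the support of $P$. With high probability, logarithmically many features represent $f$ exactly. Further features add kinks, whose estimated coefficients contribute only variance.

Theorem 1 compares two small excess risks. The next result shows that the difference can be nearly the entire variance of the response.

**Theorem 2.** *Let $d=2$ and $\sigma=0$, and consider*
$$
P=N\big(0,\operatorname{diag}(h^2,\delta^2)\big),\qquad f(x)=x^{(2)}/\delta,
$$
*where $x^{(2)}$ is the second coordinate, so that $\|f\|_P=1$. For every $n\ge5$ and $\varepsilon>0$ there is $k_0$ with the following property. For each finite $k\ge k_0$ there exist $h,\delta>0$ and $k_1<\infty$ such that*
$$
R_k\le\varepsilon,\qquad R_l^o\ge1-\varepsilon\quad\text{for all }k_1\le l\le\infty .
$$

Here the first coordinate is irrelevant. A fraction of order $h$ of the features have a kink among the data, and they contribute a positive definite term of order $h^3$ to the limiting Gram matrix. The signal contributes only $\delta^2$. If $\delta^2$ is small relative to $h^3$, a wide model fits the responses through these kinks and ignores the signal. A model with $k\ll1/h$ usually contains no such feature and essentially performs linear regression.

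**Remark 1.** Since $\sigma=0$, the lower bound in Theorem 2 applies to every data-dependent choice of penalty. The upper bound requires care: the rare kinks determine the infinite-width predictor, so they could also dominate the expected loss at finite width. The proof shows that their contribution decays with $k$.

### 3.2 Fourier features

Let $\varphi_j(x)=\sqrt2\cos(w_j'x+b_j)$, where $w_j$ has density $p$ and $b_j$ is independent and uniform on $[0,2\pi]$. Call $f$ *band-limited* if
$$
f(x)=\operatorname{Re}\int_\Omega F(w)e^{iw'x}\,dw
$$
for a bounded cube $\Omega$ and some $F\in L^2(\Omega)$. An example is $\sin(x)/x$.

**Theorem 3.** *Let $P=N(0,I_d)$, let $f\neq0$ be band-limited, and let $\sigma>0$. Put $k_n=\lceil(\log n)^{2d+1}\rceil$. The following hold for all large $n$.*

*(i) If $p(w)\ge c_0(1+|w|^2)^{-r}$ for some $c_0,r>0$, then*
$$
\mathbb EL_{k_n}(1)\le C\frac{(\log n)^{2d+1}}n,\qquad \inf_{n\le k\le\infty}R_k^o\ge c\,n^{-4r/(4r+d)}.
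$$

*(ii) If $p$ is the $N(0,I_d)$ density, then*
$$
\mathbb EL_{k_n}(1)\le\frac Cn\Big(\frac{\log n}{\log\log n}\Big)^d,\qquad \inf_{n\le k\le\infty}R_k^o\ge c\,\frac{(\log n)^d}n .
$$

Part (i) covers the Matérn kernel of smoothness $\nu$, with $r=\nu+d/2$, and in particular the Laplace kernel. Part (ii) concerns the Gaussian kernel, where the ratio of the risks grows at least like $(\log\log n)^d$. Exact representation of the target plays no role in either part. It suffices that a few features approximate it to very high accuracy.

### 3.3 Gaussian features

Suppose now that each $\varphi_j$ is a centered Gaussian process with covariance $K_\infty$, where $\int K_\infty(x,x)\,dP<\infty$. Fix arbitrary training data $(X,Y)$ and any $f\in L^2(P)$. The data need not be related to $P$ or $f$. Let $\mathcal L_k(\lambda)$ be the expectation of $L_k(\lambda)$ over the features alone.

For $\gamma>0$, define
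$$
K=K_\infty(X,X),\qquad\Gamma=K(K+\gamma I)^{-1},\qquad \mathrm{df}_1=\operatorname{tr}\Gamma,\qquad\mathrm{df}_2=\operatorname{tr}\Gamma^2,
$$
and
$$
\lambda_k(\gamma)=\gamma\,(1-\mathrm{df}_1/k)\quad\text{for }k>\mathrm{df}_1,\qquad\lambda_\infty(\gamma)=\gamma .
$$
For finite $k$ and $\lambda>0$, the function $\gamma\mapsto\mathrm{df}_1+k\lambda/\gamma$ decreases strictly from $\infty$ to $0$. Hence every penalty equals $\lambda_k(\gamma)$ for exactly one $\gamma$. This $\gamma$ is the effective ridge of Jacot et al. (2020).

**Theorem 4.** *There are absolute constants $N_0,C$ with the following property. If $\mathrm{df}_1<k<\infty$ and $N=k-\mathrm{df}_2\ge N_0$, then*
$$
\mathcal L_l\big(\lambda_l(\gamma)\big)\le\mathcal L_k\big(\lambda_k(\gamma)\big)\times
\begin{cases}1+C/\sqrt N,& k<l\le\infty,\\[2pt] 1+C/N,&2k\le l\le\infty.\end{cases}
$$

The penalty for the wider model is explicit and does not use the responses. Since $N\ge k-n$, the theorem applies to all penalties once $k\ge n+N_0$. It also applies to models with $k\ll n$, provided that $N\ge N_0$.

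In this range, reducing the number of Gaussian features is approximately the same as raising the penalty and adding variance. Theorems 1–3 show that reducing the number of ReLU or Fourier features can achieve what no penalty can.

**Remark 2.** We do not claim that the factors in Theorem 4 are sharp. Nor do we decide whether monotonicity is exact when both the features and the anisotropic inputs are Gaussian.

### 3.4 Relation with the random feature literature

Our results differ from earlier work in three respects. First, they concern the actual risk at a fixed target. The monotonicity theorems of Simon et al. (2024) and Ruben et al. (2024) concern deterministic risk estimates, and that of Kelly et al. (2024) concerns a proportional limit with random coefficients. We do not contradict those theorems. We show that their conclusion does not extend to the risk of standard random feature models on arbitrary tasks. Rigorous risk approximations, such as those of Mei and Montanari (2022) and Defilippis et al. (2024), require high-dimensional limits or concentration assumptions.

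Second, the penalty is optimized separately at each width. Xue et al. (2022) find an ascent of the risk in width at a given penalty. Kim (2026) constructs two-point feature models with a common kernel whose first-order finite-width corrections have opposite signs. Rudi and Rosasco (2017) show that few features suffice to match kernel rates. To our knowledge, an unbounded advantage of standard random features over their optimally tuned kernel limit has not been proved before. Dhillon et al. (2013) show that truncation to principal components can beat ridge regression by an arbitrary factor, but there the retained directions are selected from the data.

Third, on the technical side, the proof of Proposition 1 uses the monotonicity of the variance in the penalty, as in Li et al. (2023). The approximation in Theorem 3 follows the quadrature view of Bach (2017). The mean of Gaussian feature predictors and of sketched projections is studied by Jacot et al. (2020), Dereziński et al. (2020) and LeJeune et al. (2022), the last of whom also obtain second-order asymptotics. Theorem 4 needs relative bounds on both mean and variance that hold for every spectrum. To obtain them, we turn ridge regression into a projection by appending pure-noise observations. This is the transposed form of the fact that many noise predictors act as a ridge penalty (Kobak et al., 2020; Liao et al., 2023).

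## 4 Conclusion

Optimal ridge regularization does not make random feature regression monotone in width. Every overparameterized model inherits the saturation of its kernel limit (Proposition 1). Narrow ReLU and Fourier models can avoid it and attain better rates (Theorems 1 and 3). At a fixed sample size, additional features can remove nearly all predictive power (Theorem 2). An approximate form of the principle survives for Gaussian features on arbitrary data (Theorem 4). In general, width and penalty are distinct regularization parameters, and both need to be tuned.

## Appendix A: Proofs

Write $K_k(x,z)=\langle\psi(x),\psi(z)\rangle$. For finite $k$, take $\psi=k^{-1/2}(\varphi_1,\dots,\varphi_k)'$. For $k=\infty$, take $\psi(x)=\varphi_1(x)$, viewed in $L^2$ of the feature law. Put
$$
\Sigma=\int\psi\otimes\psi\,dP,\qquad\widehat\Sigma=\frac1n\sum_i\psi(x_i)\otimes\psi(x_i),\qquad B=\sup_{\operatorname{supp}P}\|\psi\|.
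$$
With $\mu=\lambda/n$, the predictor is $\langle\widehat\theta,\psi\rangle$, where $\widehat\theta=(\widehat\Sigma+\mu)^{-1}n^{-1}\sum_i\psi(x_i)y_i$. The operator $\Sigma$ has the same nonzero eigenvalues as the integral operator $T_k$ of $K_k$.

For finite $k$, let $\Phi$ be the $n\times k$ matrix $(\varphi_j(x_i))$. Then $\widehat f_{k,\lambda}=\sum_ja_j\varphi_j$, where $a$ minimizes
$$
|Y-\Phi a|^2+k\lambda|a|^2.\tag{A.1}
$$

### A.1 Auxiliary lemmas

The following three lemmas are proved in Appendix B.

**Lemma 1.** *Condition on finitely many features with $B<\infty$, and let $d_n=\operatorname{tr}\Sigma(\Sigma+n^{-1})^{-1}\le k$. For every $\theta\in\mathbb R^k$,*
$$
\mathbb E[L_k(1)\mid\varphi]\le 3(1+B^2)^2\,\frac{|\theta|^2+\sigma^2d_n}n+3(1+nB^2)\,\|f-\theta'\psi\|_P^2 .
$$

**Lemma 2.** *For small $t$, we have $m(t)\ge ct^{-d/(d+3)}$ in Theorem 1, $m(t)\ge ct^{-d/(2r)}$ in Theorem 3(i), and $m(t)\ge c\log^d(1/t)$ in Theorem 3(ii).*

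**Lemma 3.** *Let $G$ be a positive semidefinite matrix of rank greater than $k$. Let $\Pi$ be the orthogonal projection onto the span of $k$ independent $N(0,G)$ vectors. Suppose that $\Gamma=G(G+\gamma I)^{-1}$ has trace $k$, and put*
$$
D=\Pi-\Gamma,\qquad W=\Gamma(I-\Gamma),\qquad N=\operatorname{tr}W,\qquad|u|_W^2=u'Wu .
$$
*If $N$ exceeds an absolute constant, then for all vectors $u,y$,*
$$
|\mathbb E\,u'Dy|\le \frac{C|u|_W|y|_W}{N},\qquad
\mathbb E(u'Dy)^2=\frac{|u|_W^2|y|_W^2+(u'Wy)^2}{N}\big(1+O(N^{-1/2})\big),
$$
*with absolute constants.*

### A.2 Proof of Proposition 1

Let $g=\int\psi f\,dP$ and $\widehat g=n^{-1}\sum_i\psi(x_i)f(x_i)$. Jensen's inequality gives $\mathbb EB^4\le\mathbb EM_1^4$. By independence,
$$
\mathbb E\|T_k-T\|_{\rm HS}^2\le C/k,\qquad\mathbb E\|\widehat\Sigma-\Sigma\|_{\rm HS}^2\le C/n,\qquad\mathbb E\|\widehat g-g\|^2\le C/n .
$$
Since $k\ge n$, Markov's inequality provides a constant $A$ such that, with probability at least $1/2$,
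$$
B\le A,\qquad\max\{\|T_k-T\|,\ \|\widehat\Sigma-\Sigma\|,\ \|\widehat g-g\|\}\le A/\sqrt n .
$$
We work on this event. Put $a_0=\|f\|_P/(2A)$ and assume $t\ge2A(1+1/a_0)/\sqrt n$.

Given the inputs and features, the risk is $\|\bar f-f\|_P^2+V(\mu)$, where
$$
\bar f=\langle\bar\theta,\psi\rangle,\qquad\bar\theta=(\widehat\Sigma+\mu)^{-1}\widehat g,\qquad
V(\mu)=\frac{\sigma^2}n\sum_j\frac{\widehat s_j\langle\Sigma\widehat e_j,\widehat e_j\rangle}{(\widehat s_j+\mu)^2},
$$
and $(\widehat s_j,\widehat e_j)$ are the eigenpairs of $\widehat\Sigma$ in decreasing order.

**Small penalties.** Let $\mu\le t$. For $j\le m(3t)$, Weyl's inequality gives $\widehat s_j\ge3t-2A/\sqrt n\ge2t$. Also $\langle\Sigma\widehat e_j,\widehat e_j\rangle\ge\widehat s_j-A/\sqrt n\ge\widehat s_j/2$. Each such term of the sum is at least $2/9$, so
$$
V(\mu)\ge\frac{2\sigma^2m(3t)}{9n}.
$$

**Large penalties.** Let $\mu>t$. If $\|\bar\theta\|\le a_0$, then $\|\bar f-f\|_P\ge\|f\|_P/2$. Otherwise, the normal equation
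$$
\mu\bar\theta=\int\psi\,(f-\bar f)\,dP+(\widehat g-g)-(\widehat\Sigma-\Sigma)\bar\theta
$$
gives
$$
A\|f-\bar f\|_P\ge t\|\bar\theta\|-\frac{A(1+\|\bar\theta\|)}{\sqrt n}\ge\frac{t\|\bar\theta\|}2\ge\frac{ta_0}2 .
$$
Since $t\le1$, the squared bias is at least $ct^2$ in both cases.

Taking the infimum over $\mu$ and then the expectation proves the proposition. ∎

### A.3 Proof of Theorem 1

**Part (i).** Let $\omega_j=(b_j,w_j')'$, and write $f(x)=\beta'(1,x')'$. Let $I_j$ indicate the event that $|\omega_j|\le1$ and $b_j\ge\sum_l|w_{jl}|$. When $I_j=1$, we have $\varphi_j(x)=\omega_j'(1,x')'$ on the whole cube.

The set defining $I_j$ has nonempty interior, so $\mathbb E[I_1\omega_1\omega_1']$ is positive definite. By Hoeffding's inequality applied to each entry,
$$
S=\sum_{j\le k}I_j\omega_j\omega_j'\succeq ckI
$$
except on an event of probability at most $Ce^{-ck}$.

When this bound holds, set $\theta_j=\sqrt k\,I_j\omega_j'S^{-1}\beta$. Then $\theta'\psi=f$ on the cube, and $|\theta|^2=k\beta'S^{-1}\beta\le C$. On the exceptional event set $\theta=0$.

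Every moment of $B$ is bounded uniformly in $k$. Lemma 1 and the Cauchy–Schwarz inequality therefore give
$$
\mathbb EL_k(1)\le Ck/n+Cne^{-ck/2}.
$$
The last term is at most $C/n$ if $k\ge A\log n$ with $A$ large enough.

**Part (ii).** Apply Lemma 2 and (2.1) with $\alpha=(d+3)/d$. ∎

### A.4 Proof of Theorem 2

In this proof constants may depend on $n$. Write $x=(h\xi,\delta\zeta)'$, with $\xi,\zeta$ independent standard normals, so that $f(x)=\zeta$. Set $\delta^2=\eta h^3$, where $\eta,h\in(0,1]$. We let $h\to0$ with $\eta$ and $k$ fixed. In particular, $\delta/h\to0$.

**Step 1: wide models.** Let $\tau_l$ be the smallest eigenvalue of $K_l(X,X)$. Let $\kappa_l^2=l^{-1}\sum_{j\le l}w_{j2}^2$, with $\kappa_\infty=1$. For every penalty, $\|\widehat\theta\|^2\le|Y|^2/\tau_l$.

Put $x^\circ=(h\xi,0)'$. Since the ReLU is 1-Lipschitz, $\|\psi(x)-\psi(x^\circ)\|\le\delta\kappa_l|\zeta|$. Any function of $\xi$ alone is at distance at least $1$ from $\zeta$ in $L^2(P)$. Hence
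$$
R_l^o\ge\mathbb E\big(1-\delta\kappa_l|Y|/\sqrt{\tau_l}\big)_+^2,\tag{A.2}
$$
where the integrand is zero if $\tau_l=0$.

For $v\in\mathbb R^n$, the substitution $b=ht$ gives
$$
v'K_\infty(X,X)v\ge ch^3\int_{[-1,1]^3}\Big(\sum_iv_i\big(t+w_1\xi_i+(\delta/h)w_2\zeta_i\big)_+\Big)^2dt\,dw_1\,dw_2 .
$$
As $h\to0$, the integral converges to a quadratic form in $v$ that is almost surely positive definite. Indeed, for small $w_1\ne0$, the functions $t\mapsto(t+w_1\xi_i)_+$ have distinct kinks in $(-1,1)$ and are linearly independent.

Thus $\liminf_{h\to0}\tau_\infty/h^3\ge\tau_*$, where the random variable $\tau_*>0$ does not depend on $\eta$. By Fatou's lemma, the right side of (A.2) at $l=\infty$ has lower limit at least
$$
q(\eta)=\mathbb E\big(1-|Y|\sqrt{\eta/\tau_*}\big)_+^2 .
$$
Moreover, $q(\eta)\to1$ as $\eta\to0$. For fixed $h$ and $\eta$, the right side of (A.2) converges to its value at $l=\infty$ as $l\to\infty$, by the law of large numbers and bounded convergence.

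**Step 2: decomposition at width $k$.** Take $\lambda=\delta^2/\sqrt k$, and let $x_0$ be an independent test input. Put $z_i=(1,\xi_i,\zeta_i)'$, and let $Z$ have rows $z_1',\dots,z_n'$. Define
$$
\widetilde X=Z\operatorname{diag}(1,h,\delta),\qquad\beta=(0,0,1/\delta)',\qquad\ell=Z(Z'Z)^{-1}z_0,\qquad\varrho=\max_{0\le i\le n}|(\xi_i,\zeta_i)| .
$$
Then $Y=\widetilde X\beta$, and $g(x_0)=\ell'g(X)$ for every affine function $g$.

By the distribution of Hotelling's statistic, $|\ell|^2$ has the law of $n^{-1}+(1+n^{-1})\chi^2_2/\chi^2_{n-2}$, with independent chi-squared variables. For $n\ge5$ it has a finite moment of order $5/4$. By Hölder's inequality, $U=(1+\sqrt n|\ell|)^2$ remains integrable after multiplication by any polynomial in $\varrho$ and $|Y|$.

Call feature $j$ *bent* if $|b_j|\le h\varrho|w_j|$. A bent feature is at most $2h\varrho|w_j|$ at all $n+1$ inputs. Any other feature agrees with an affine function at all of them. Therefore
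$$
\widehat f_{k,\lambda}(x_0)-f(x_0)=\underbrace{\ell'(\Phi a-Y)}_{E_1}+\underbrace{\sum_{j\text{ bent}}a_j\big(\varphi_j(x_0)-\ell'\varphi_j(X)\big)}_{E_2},
$$
and
$$
|E_2|\le2h\varrho\sqrt U\sum_{j\text{ bent}}|a_j||w_j| .
$$
Comparing the minimizer of (A.1) with the zero vector gives
$$
|\Phi a-Y|\le|Y|,\qquad\delta^2|a|^2\le|Y|^2/\sqrt k .\tag{A.3}
$$

With $\omega_j=(b_j,w_j')'$, define
$$
S=\sum_{j=2}^k\mathbf 1\{b_j>0\}\omega_j\omega_j',\qquad\mathcal G=\{S\succeq kI/4\}.
$$
Since $\mathbb ES=(k-1)I/2$, Chebyshev's inequality gives $\mathbb P(\mathcal G^c)\le C/k$. The event $\mathcal G$ is independent of the inputs and of $\omega_1$.

**Step 3: the term $E_1$.** Suppose that $\mathcal G$ holds and no feature is bent. The coefficients $\mathbf 1\{j\ge2,\ b_j>0\}\,\omega_j'S^{-1}\beta$ interpolate the data and have squared norm at most $4/(k\delta^2)$. Comparison in (A.1) gives $|\Phi a-Y|^2\le4/\sqrt k$.

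Almost surely, no feature is bent once $h$ is small. By (A.3) and the reverse Fatou lemma,
$$
\limsup_{h\to0}\mathbb EE_1^2\le C/\sqrt k .
$$

**Step 4: the term $E_2$.** Given the inputs and the $w_j$, the probability of at least two bent features is at most $h^2\varrho^2(\sum_j|w_j|)^2$. By (A.3), this event contributes at most $C_kh^4/\delta^2=C_kh/\eta$ to $\mathbb EE_2^2$, where $C_k$ may depend on $k$. This tends to zero.

For the event of exactly one bent feature, use exchangeability and substitute $b_1=ht$. Its contribution is at most
$$
\frac{4k}\eta\,\mathbb E\Big[U\varrho^2|w_1|^2\int_{|t|\le\varrho|w_1|}(\delta a_1)^2\,\mathbf 1\{\text{no }j\ge2\text{ is bent}\}\,dt\Big].\tag{A.4}
$$
We claim that on $\mathcal G$, for almost every value of $t$ and of the other variables,
$$
\limsup_{h\to0}|\delta a_1|\le4|w_1|/k .\tag{A.5}
$$

For small $h$, no feature $j\ge2$ is bent. Put $v=\varphi_1(X)$ and $M=\widetilde XS\widetilde X'+k\lambda I$. The Sherman–Morrison formula gives
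$$
a_1=\frac{v'M^{-1}Y}{1+v'M^{-1}v}.
$$
Decompose $v=\widetilde Xu+e$ with $\widetilde X'e=0$. We have $Me=k\lambda e$ and $0\preceq\widetilde X'M^{-1}\widetilde X\preceq S^{-1}$. It follows that
$$
|\delta a_1|\le\frac{4|u|/k}{1+|e|^2/(\delta^2\sqrt k)} .\tag{A.6}
$$

Suppose first that the numbers $t+w_{11}\xi_i$, $1\le i\le n$, share a strict sign. Then for small $h$ we have $e=0$ and $u\in\{0,\omega_1\}$. Since $|\omega_1|\to|w_1|$, (A.5) follows.

Suppose instead that both signs occur. Then $v/h$ converges to $v^\circ=((t+w_{11}\xi_i)_+)_{i\le n}$. The points $(\xi_i,v_i^\circ)$ are not collinear, because the chord joining the two extreme points lies strictly above the others. If $v^\circ$ belonged to the column space of $Z$, the vector $(\zeta_i)$ would therefore lie in the span of $\mathbf 1$, $(\xi_i)$ and $v^\circ$. This has probability zero, by independence and because $n>3$.

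In this case $|e|/h$ has a positive limit, while $|u|=O(h/\delta)$. By (A.6), $|\delta a_1|=O(\delta/h)\to0$. This proves (A.5).

Now use (A.5) on $\mathcal G$ and (A.3) on $\mathcal G^c$. The bound (A.3) also supplies an integrable majorant. By the reverse Fatou lemma, the upper limit of (A.4) is at most $(Ck/\eta)(k^{-2}+k^{-3/2})$. Together with Step 3,
$$
\limsup_{h\to0}R_k\le\frac C{\eta\sqrt k}.
$$

**Step 5: choice of parameters.** Choose $\eta$ with $q(\eta)>1-\varepsilon$, and then $k_0$ with $C/(\eta\sqrt{k_0})<\varepsilon$. Given $k\ge k_0$, choose $h$ so small that $R_k\le\varepsilon$ and the right side of (A.2) at $l=\infty$ exceeds $1-\varepsilon$. The last statement of Step 1 then provides $k_1$. ∎

### A.5 Proof of Theorem 3

**Lower bounds.** For part (i), use Lemma 2 and (2.1) with $\alpha=2r/d$. For part (ii), use Lemma 2 and Proposition 1 with $t=n^{-1/4}$.

**Approximation of the target.** Let $k=k_n$ and $J=\lceil8\log n/\log\log n\rceil$. In both parts, $p$ is bounded below on $\Omega$. Hence
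$$
g(w,b)=\sqrt2\,\mathbf 1_\Omega(w)\operatorname{Re}\big(F(w)e^{-ib}\big)/p(w)
$$
is square integrable under the feature law. Averaging over the phase gives $f(x)=\mathbb E[g(w_1,b_1)\varphi_1(x)]$.

Let $\mathcal V$ consist of the functions
$$
\mathbf 1_\Omega(w)\big(q_1(w)\cos b+q_2(w)\sin b\big),
$$
where $q_1,q_2$ are polynomials of degree less than $J$ in each coordinate. Its dimension is $2J^d$.

The normalized Legendre polynomial of degree $l$ has square at most $2l+1$ on its interval. It follows that $\sup v^2\le CJ^{2d}\,\mathbb Ev^2$ for all $v\in\mathcal V$. If $\mathbf v$ is the vector of an orthonormal basis of $\mathcal V$ under the feature law, then $|\mathbf v|^2\le CJ^{2d}$.

We use the matrix Chernoff bound (Tropp, 2012, Theorem 1.1) in the following form. If $k$ i.i.d. vectors in $\mathbb R^q$ have second moment $I$ and squared norm at most $R$, their empirical second moment dominates $I/2$ with probability at least $1-qe^{-k/(8R)}$. Since $k/(J^{2d}\log n)\to\infty$,
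$$
\widehat G=\frac1k\sum_j\mathbf v(w_j,b_j)\mathbf v(w_j,b_j)'\succeq I/2
$$
with probability at least $1-n^{-2}$ for large $n$.

On this event, define $\widetilde g=\mathbf v'\widehat G^{-1}\mathbb E[g\mathbf v]$ and $\theta_j=\widetilde g(w_j,b_j)/\sqrt k$. Then
$$
|\theta|^2\le2\,\mathbb Eg^2,\qquad\frac1k\sum_j(\widetilde gv)(w_j,b_j)=\mathbb E[gv]\quad\text{for all }v\in\mathcal V .
$$

Fix $x$ and expand $\sqrt2\cos(w'x+b)$ in powers of $w'x$ up to degree $J-1$. Restricted to $\Omega$, the Taylor polynomial belongs to $\mathcal V$, and the remainder is at most $\sqrt2(C|x|)^J/J!$. Both $g$ and $\widetilde g$ vanish outside $\Omega$, so
$$
|f(x)-\theta'\psi(x)|\le C(C|x|)^J/J! .
$$
Since $\int|x|^{2J}dP\le(2J+d)^J$ and $J!\ge(J/e)^J$, we obtain $\|f-\theta'\psi\|_P^2\le(C/J)^J\le n^{-2}$ for large $n$.

Take $\theta=0$ on the exceptional event. Lemma 1, with $B^2\le2$, gives
$$
\mathbb EL_k(1)\le C(1+\mathbb Ed_n)/n .\tag{A.7}
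$$
Part (i) follows from $d_n\le k$.

**Gaussian frequencies.** Call feature $j$ *high* if $|w_j|^2>\sqrt J$. The expected number of high features is at most $Cke^{-\sqrt J/4}$, which is below $1$ for large $n$.

Any other feature has squared $L^2(P)$ distance at most
$$
2|w_j|^{2J}(2J)^J/(J!)^2\le(C/\sqrt J)^J\le1/n
$$
from the polynomials in $x$ of total degree less than $J$.

Let $\Pi$ project onto the span of these polynomials and the high features. Then $\operatorname{tr}(I-\Pi)T_k\le1/n$. By Ky Fan's principle, the eigenvalues of $T_k$ beyond the first $\operatorname{rank}\Pi$ sum to at most $1/n$. Thus $d_n\le\operatorname{rank}\Pi+1$ and $\mathbb Ed_n\le J^d+2$. Substitution in (A.7) proves part (ii). ∎

### A.6 Proof of Theorem 4

All constants in this proof are absolute. Let $\lambda=\lambda_k(\gamma)$, $W=\Gamma(I-\Gamma)$ and $H=\Phi(\Phi'\Phi+k\lambda I)^{-1}\Phi'$.

**Appending noise.** For an integer $q>k$, define $\tau>0$ by $q\tau/(\tau+\gamma)=k-\mathrm{df}_1$. Append to $\Phi$ an independent $q\times k$ matrix $\Xi$ of i.i.d. $N(0,\tau)$ entries. The columns of the enlarged matrix have covariance $G=\operatorname{diag}(K,\tau I_q)$, and $\operatorname{tr}G(G+\gamma I)^{-1}=k$.

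As $q\to\infty$, we have $q\tau\to k\lambda$, so $\Xi'\Xi\to k\lambda I$ in probability. Let $\Pi$ project onto the column space of the enlarged matrix. Its upper left block
$$
H_q=\Phi(\Phi'\Phi+\Xi'\Xi)^{-1}\Phi'
$$
is bounded by $I$ and converges in probability to $H$. The parameter $N$ of Lemma 3 converges to $(\mathrm{df}_1-\mathrm{df}_2)+(k-\mathrm{df}_1)=k-\mathrm{df}_2$.

Apply Lemma 3 to vectors supported on the first $n$ coordinates and let $q\to\infty$. For every $u\in\mathbb R^n$,
$$
|\mathbb E\,u'(H-\Gamma)Y|\le\frac{C|u|_W|Y|_W}N,\qquad
\mathbb E\big(u'(H-\Gamma)Y\big)^2=\frac{|u|_W^2|Y|_W^2+(u'WY)^2}N\big(1+O(N^{-1/2})\big).
$$

Next, put $y=(Y',0')'$, and let $e_i$ denote the coordinate vectors. Since $\Pi^2=\Pi$,
$$
Y'(H_q-H_q^2)Y=\sum_{i>n}(e_i'\Pi y)^2 .
$$
The left side converges boundedly to $Y'(H-H^2)Y=k\lambda|a|^2$. Apply Lemma 3 to each pair $(e_i,y)$. The cross terms vanish by block diagonality, and the weights of the $e_i$ sum to $q\tau\gamma/(\tau+\gamma)^2\to k\lambda/\gamma$. Hence
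$$
\mathbb E|a|^2=\frac{|Y|_W^2}{\gamma N}\big(1+O(N^{-1/2})\big).
$$

**The prediction at a test point.** Put $u_x=K^+K_\infty(X,x)$. By Gaussian conditioning, $\varphi_j(x)=u_x'\varphi_j(X)+r_j$, where the $r_j$ are i.i.d. $N(0,v_x)$ and independent of $\Phi$. Therefore
$$
\Delta_k(x):=\widehat f_{k,\lambda}(x)-\widehat f_{\infty,\gamma}(x)=u_x'(H-\Gamma)Y+r'a .
$$
The two summands are uncorrelated, and the second has mean zero. Define
$$
s(x)^2=\big(|u_x|_W^2+v_x/\gamma\big)|Y|_W^2+(u_x'WY)^2,
$$
which does not depend on $k$. We have shown that
$$
|\mathbb E\Delta_k(x)|\le C_1s(x)/N,\qquad\big|N\,\mathbb E\Delta_k(x)^2-s(x)^2\big|\le C_1s(x)^2/\sqrt N .\tag{A.8}
$$
Since $W\preceq K/\gamma$, we have $s(x)^2\le2K_\infty(x,x)|Y|_W^2/\gamma$. Thus $S=\|s\|_P$ is finite.

**Comparison of widths.** Put $b=\|\widehat f_{\infty,\gamma}-f\|_P$, and abbreviate $\mathcal L_k=\mathcal L_k(\lambda_k(\gamma))$. Expanding the square and using (A.8) gives
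$$
\Big|\mathcal L_k-b^2-\frac{S^2}N\Big|\le\frac{2C_1bS}N+\frac{C_1S^2}{N^{3/2}} .
$$
In particular, $\mathcal L_k\ge(b^2+S^2/N)/2$ if $N_0$ is large enough.

The same expansion holds at width $l>k$ with $N_l=N+l-k$. At $l=\infty$ it reads $\mathcal L_\infty=b^2$. Subtracting,
$$
\mathcal L_l-\mathcal L_k\le\frac{4C_1bS}N+\frac{2C_1S^2}{N^{3/2}}-S^2\Big(\frac1N-\frac1{N_l}\Big).
$$
The right side is at most $4C_1N^{-1/2}(b^2+S^2/N)$, which proves the first bound.

If $l\ge2k$, then $N_l\ge2N$. For $N_0$ large enough, the right side is then at most
$$
\frac{4C_1bS}N-\frac{S^2}{4N}\le\frac{16C_1^2b^2}N\le\frac{32C_1^2}N\,\mathcal L_k .
$$
This proves the second bound. ∎

## Appendix B: Additional proofs

### Proof of Lemma 1

We use Theorem 1 of Mourtada and Rosasco (2022). It implies the following. If $|\psi|\le B$, $\mathbb E[y\mid x]=\theta'\psi(x)$ and $\operatorname{Var}(y\mid x)\le\sigma^2$, then ridge regression with penalty $\lambda=n\mu$ has expected excess risk at most
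$$
\Big(1+\frac{B^2}{\mu n}\Big)^2\mu|\theta|^2+\Big(1+\frac{B^2}{\mu n}\Big)\frac{\sigma^2\operatorname{tr}\Sigma(\Sigma+\mu)^{-1}}n .
$$

Take $\mu=1/n$ and put $e=f-\theta'\psi$. By linearity, $\widehat f_{k,1}=f_1+f_2$, where $f_1$ is fitted to the responses $\theta'\psi(x_i)+\epsilon_i$ and $f_2$ to the responses $e(x_i)$.

The displayed bound applies to $\mathbb E\|f_1-\theta'\psi\|_P^2$. The coefficient vector of $f_2$ has norm at most $|e(X)|/2$, so $\mathbb E\|f_2\|_P^2\le nB^2\|e\|_P^2/4$. The lemma follows from
$$
\widehat f_{k,1}-f=(f_1-\theta'\psi)+f_2-e. \qquad\blacksquare
$$

### Proof of Lemma 2

In this proof $\|\cdot\|_2$ is the Lebesgue $L^2$ norm and $\widehat\chi$ is the Fourier transform of $\chi$. Divide $[-1,1]^d$ into $M^d$ equal cubes. Inside each, place a rescaled copy of one fixed nonzero smooth bump. Every $\chi$ in the span of these $M^d$ functions satisfies
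$$
\|\nabla\chi\|_2\le CM\|\chi\|_2,\qquad\|\Delta\chi\|_2\le CM^2\|\chi\|_2 .
$$

**ReLU features.** Let $g=\Delta\chi$. Let $\mathcal R\chi(v,t)$ be the integral of $\chi$ over the hyperplane $\{v'x=t\}$, where $|v|=1$. Integration by parts gives
$$
\int g(x)(b+w'x)_+\,dx=|w|\,\mathcal R\chi\big(w/|w|,-b/|w|\big).
$$
Let $\phi$ be the standard normal density. With $v$ uniform on the sphere, it follows that
$$
\langle g,Tg\rangle_P=4^{-d}\,\mathbb E_v\int\mathcal R\chi(v,t)^2\;\mathbb E\big[|w|^3\phi(t|w|)\big]\,dt .
$$
The weight is bounded below on $|t|\le\sqrt d$, and $\mathcal R\chi$ vanishes elsewhere. By the Fourier slice theorem, and Jensen's inequality for the convex function $s\mapsto s^{(1-d)/2}$,
$$
\langle g,Tg\rangle_P\ge c\int|\widehat\chi(\omega)|^2|\omega|^{1-d}d\omega\ge cM^{1-d}\|\chi\|_2^2\ge cM^{-(d+3)}\|g\|_P^2 .
$$
The functions $g$ form a space of dimension $M^d$. The min–max principle gives $m(cM^{-(d+3)})\ge M^d$ for every $M$, which proves the first bound.

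**Fourier features with polynomial tails.** Let $g$ be $\chi$ divided by the density of $P$. This density is bounded below on the cube, so $\|g\|_P\le C\|\chi\|_2$. By Jensen's inequality for $s\mapsto(1+s)^{-r}$,
$$
\langle g,Tg\rangle_P=\int|\widehat\chi(w)|^2p(w)\,dw\ge cM^{-2r}\|\chi\|_2^2\ge cM^{-2r}\|g\|_P^2 .
$$
The min–max principle proves the second bound.

**Gaussian kernel.** The eigenvalues of $e^{-|x-z|^2/2}$ under $N(0,I_d)$ are $c_1\rho^{j_1+\dots+j_d}$, indexed by nonnegative integers $j_1,\dots,j_d$, for constants $c_1>0$ and $\rho\in(0,1)$ (Rasmussen and Williams, 2006, Section 4.3.1). Counting them proves the third bound. ∎

### Proof of Lemma 3

All the matrices in the statement vanish on $\ker G$, so we may assume that $G$ is invertible. By homogeneity, assume $|u|_W=|y|_W=1$. Write
$$
Q=I-\Pi,\qquad\bar\Gamma=I-\Gamma,\qquad\xi=u'Dy,\qquad z=Du,\qquad\rho=u'Wy .
$$

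**Step 1: algebraic bounds.** Since $\operatorname{tr}\Pi=\operatorname{tr}\Gamma=k$, we may define
$$
\Theta=\operatorname{tr}(\bar\Gamma\Pi)=\operatorname{tr}(\Gamma Q)=k-\operatorname{tr}(\Gamma\Pi).
$$
Let $g_1\ge g_2\ge\cdots$ be the eigenvalues of $\Gamma$. By Ky Fan's principle, for every rank $k$ projection $\Pi$,
$$
\Theta\ge\sum_{i\le k}(1-g_i)=\sum_{i>k}g_i\ge N/2 .\tag{B.1}
$$
The last inequality holds because the two equal sums add up to at least $\sum_ig_i(1-g_i)$.

For a vector $v$, put
$$
\alpha_v=\bar\Gamma\Pi v=Wv+\bar\Gamma Dv,\qquad\beta_v=\Gamma Qv=Wv-\Gamma Dv .
$$
Then $\alpha_v-\beta_v=Dv$, and both $|\alpha_v|$ and $|\beta_v|$ are at most $|v|_W+|Dv|$. In addition, $Dv=\Pi\bar\Gamma v-Q\Gamma v$ is an orthogonal decomposition. Hence
$$
|\Pi\bar\Gamma v|\le|Dv|,\qquad|Q\Gamma v|\le|Dv| .\tag{B.2}
$$

Let $\kappa<\infty$ be the supremum of $\|v_1'Dv_2\|_{L^2}$ over $|v_1|_W,|v_2|_W\le1$. The identity $\Pi^2=\Pi$ is equivalent to $D^2=W+\bar\Gamma D-D\Gamma$. Both $\Gamma$ and $\bar\Gamma$ are contractions for $|\cdot|_W$. So, for such $v_1,v_2$,
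$$
\|v_1'D^2v_2-v_1'Wv_2\|_{L^2}\le2\kappa .\tag{B.3}
$$
Consequently, the product of any two of the lengths $|Du|$, $|Dy|$, $|\alpha_u|$, $|\beta_u|$, $|\alpha_y|$, $|\beta_y|$ has $L^2$ norm at most $C(1+\kappa)$.

**Step 2: integration by parts.** Let $A$ be antisymmetric and put $E=\Gamma A\bar\Gamma$. Since $\bar\Gamma G=\gamma\Gamma$, we have $EG+GE'=0$. Thus $e^{tE}$ preserves $N(0,G)$, and its action on subspaces preserves the law of $\Pi$.

The derivative of this action at $t=0$ is $\partial_A\Pi=QE\Pi+\Pi E'Q$. Equivalently,
$$
\partial_A(u'\Pi v)=\beta_u'A\alpha_v-\alpha_u'A\beta_v .\tag{B.4}
$$
The rank $k$ projections form a compact manifold, so $\mathbb E\,\partial_AF=0$ for every smooth function $F$ of $\Pi$.

Take $A_j=ye_j'-e_jy'$, and define $\mathcal X=\sum_jz_j\partial_{A_j}$. Summing (B.4) with $v=e_j$ gives
$$
\sum_j\partial_{A_j}z_j=-\Theta\xi-\eta,\qquad\text{where }\ \eta=(\Pi\bar\Gamma y)'\beta_u-(Q\Gamma y)'\alpha_u .
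$$
Applying $\mathbb E\,\partial_{A_j}(Fz_j)=0$ and summing over $j$, we obtain
$$
\mathbb E\big[F(\Theta\xi+\eta)\big]=\mathbb E[\mathcal XF].\tag{B.5}
$$

**Step 3: the terms in (B.5).** At each point, $\mathcal X$ equals $\partial_A$ with $A=yz'-zy'$. Hence
$$
\mathcal X\Theta=-2\big(z'\bar\Gamma\Pi\Gamma Q\Gamma y-y'\bar\Gamma\Pi\Gamma Q\Gamma z\big).
$$
By (B.2), $|\mathcal X\Theta|\le4|Du||Dy|$ and $|\eta|\le|Dy|(|\alpha_u|+|\beta_u|)$. Step 1 then gives
$$
\|\mathcal X\Theta\|_{L^2}+\|\eta\|_{L^2}\le C(1+\kappa).\tag{B.6}
$$

From (B.4),
$$
\mathcal X\xi=(\beta_u'y)(z'\alpha_y)-(\beta_u'z)(y'\alpha_y)-(\alpha_u'y)(z'\beta_y)+(\alpha_u'z)(y'\beta_y).
$$
Substitute
$$
y'\alpha_y=1+y'\bar\Gamma Dy,\quad y'\beta_y=1-y'\Gamma Dy,\quad y'\alpha_u=\rho+y'\bar\Gamma Du,\quad y'\beta_u=\rho-y'\Gamma Du .
$$
The constants $1$ and $\rho$ contribute $u'D^2u+\rho\,u'D^2y$. Each of the four remaining terms is the product of a factor with $L^2$ norm at most $\kappa$ and a factor with $L^2$ norm at most $C(1+\kappa)$. By (B.3) and $|\rho|\le1$,
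$$
\mathbb E|\mathcal X\xi-1-\rho^2|\le C\kappa(1+\kappa).\tag{B.7}
$$

**Step 4: conclusion.** By (B.1), we may take $F=1/\Theta$ and $F=\xi/\Theta$ in (B.5). This yields
$$
\mathbb E\xi=-\mathbb E\frac\eta\Theta-\mathbb E\frac{\mathcal X\Theta}{\Theta^2},\qquad
\mathbb E\xi^2=\mathbb E\frac{\mathcal X\xi}\Theta-\mathbb E\frac{\xi\eta}\Theta-\mathbb E\frac{\xi\,\mathcal X\Theta}{\Theta^2}.
$$
For $N\ge1$, the bounds (B.1), (B.6) and (B.7) imply
$$
|\mathbb E\xi|\le\frac{C(1+\kappa)}N,\qquad\Big|\mathbb E\xi^2-(1+\rho^2)\,\mathbb E\frac1\Theta\Big|\le\frac{C\kappa(1+\kappa)}N .\tag{B.8}
$$
Taking the supremum over $u$ and $y$ gives $\kappa^2\le C(1+\kappa^2)/N$. Hence $\kappa\le C/\sqrt N$ once $N$ exceeds an absolute constant.

Finally, in an eigenbasis of $\Gamma$ we have $\Theta-N=\sum_i(1-g_i)D_{ii}$ and $\|D_{ii}\|_{L^2}\le\kappa g_i(1-g_i)$. Thus $\mathbb E|\Theta-N|\le\kappa N$. By (B.1),
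$$
\big|\mathbb E\Theta^{-1}-N^{-1}\big|\le2\kappa/N .
$$
Inserting these bounds into (B.8) proves the lemma. ∎

## References

Bach, F. (2017). On the equivalence between kernel quadrature rules and random feature expansions. *Journal of Machine Learning Research* 18.

Bauer, F., S. Pereverzev, and L. Rosasco (2007). On regularization algorithms in learning theory. *Journal of Complexity* 23.

Belkin, M., D. Hsu, S. Ma, and S. Mandal (2019). Reconciling modern machine-learning practice and the classical bias–variance trade-off. *PNAS* 116.

Defilippis, L., B. Loureiro, and T. Misiakiewicz (2024). Dimension-free deterministic equivalents and scaling laws for random feature regression. *NeurIPS*.

Dereziński, M., F. Liang, Z. Liao, and M. W. Mahoney (2020). Precise expressions for random projections: Low-rank approximation and randomized Newton. *NeurIPS*.

Dhillon, P. S., D. P. Foster, S. M. Kakade, and L. H. Ungar (2013). A risk comparison of ordinary least squares vs ridge regression. *Journal of Machine Learning Research* 14.

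Jacot, A., B. Şimşek, F. Spadaro, C. Hongler, and F. Gabriel (2020). Implicit regularization of random feature models. *ICML*.

Kelly, B., S. Malamud, and K. Zhou (2024). The virtue of complexity in return prediction. *Journal of Finance* 79.

Kim, T. (2026). Loop corrections in random feature models: Mixed train-test covariances beyond the mean kernel. arXiv:2604.12827.

Kobak, D., J. Lomond, and B. Sanchez (2020). The optimal ridge penalty for real-world high-dimensional data can be zero or negative due to the implicit ridge regularization. *Journal of Machine Learning Research* 21.

LeJeune, D., P. Patil, H. Javadi, R. G. Baraniuk, and R. J. Tibshirani (2022). Asymptotics of the sketched pseudoinverse. arXiv:2211.03751.

Li, Y., H. Zhang, and Q. Lin (2023). On the saturation effect of kernel ridge regression. *ICLR*.

Liao, Y., X. Ma, A. Neuhierl, and Z. Shi (2023). Benign overfitting in economic forecasting via noise regularization. arXiv:2312.05593.

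Mei, S. and A. Montanari (2022). The generalization error of random features regression: Precise asymptotics and the double descent curve. *Communications on Pure and Applied Mathematics* 75.

Mourtada, J. and L. Rosasco (2022). An elementary analysis of ridge regression with random design. *Comptes Rendus Mathématique* 360.

Nakkiran, P., P. Venkat, S. Kakade, and T. Ma (2021). Optimal regularization can mitigate double descent. *ICLR*. arXiv:2003.01897.

Rahimi, A. and B. Recht (2007). Random features for large-scale kernel machines. *NeurIPS*.

Rasmussen, C. E. and C. K. I. Williams (2006). *Gaussian Processes for Machine Learning*. MIT Press.

Ruben, B. S., W. L. Tong, H. T. Chaudhry, and C. Pehlevan (2024). No free lunch from random feature ensembles: Scaling laws and near-optimality conditions. arXiv:2412.05418.

Rudi, A. and L. Rosasco (2017). Generalization properties of learning with random features. *NeurIPS*.

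Simon, J. B., D. Karkada, N. Ghosh, and M. Belkin (2024). More is better in modern machine learning: When infinite overparameterization is optimal and overfitting is obligatory. *ICLR*. arXiv:2311.14646.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12.

Xue, Y., K. Whitecross, and B. Mirzasoleiman (2022). Investigating the impact of model width and density on generalization in presence of label noise. arXiv:2208.08003.
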